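\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}

\title{Rotating thin-shell Kerr wormholes supported by a perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wormhole made by gluing two Kerr spacetimes along a surface $r=\mathrm{const}$ cannot be supported by a perfect fluid. We show that this obstruction disappears when the shape of the throat is left free. For any mass $m>0$ and any spin $a\neq0$, a closed, equatorially symmetric perfect-fluid throat with equatorial radius $b$ outside the horizon exists if and only if $b(b-3m)^2>4ma^2$. The throat is unique and analytic. No expansion in the spin is used, and the case $|a|\ge m$ is included. The fluid always rotates differentially, and it is barotropic in an explicit range of parameters. For $\sqrt3\,m/2<|a|<m$, throats close to the horizon have polar caps with positive energy density and pressure.
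\end{abstract}

\section{Introduction}

A traversable wormhole is a horizon-free passage between two asymptotic regions of spacetime. It has been known since the work of Morris and Thorne that in general relativity such a passage needs matter violating the null energy condition \cite{MT,VisserBook}. One may still ask how simple this matter can be in other respects, and rotation makes the question much harder. The geometry of stationary rotating wormholes was described by Teo \cite{Teo}. Solutions with a phantom scalar field have been obtained perturbatively \cite{KS08} and numerically \cite{KK}, and slowly rotating solutions with an anisotropic fluid were given recently in \cite{BDS}.

Visser's thin-shell wormholes \cite{Visser} confine all matter to the surface along which two vacuum regions are joined. Rotating versions have been studied in three \cite{TK} and five \cite{Ovgun} dimensions. In four dimensions, Kashargin and Sushkov \cite{KS} joined two Kerr exteriors along the Boyer--Lindquist surface $r=b$. They showed that the matter on this surface is never a perfect fluid when $a\ne0$, and that it is a fluid with two different tangential pressures when
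\begin{equation}\label{f}
 f(b)\equiv b(b-3m)^2-4ma^2>0 .
\end{equation}
L\'opez-Hormaz\'abal et al.\ \cite{LH} have extended the constant-radius junction, exactly in the spin, to the case where one side is a deformed Kerr geometry. They found the same excluded band of radii, inside which the surface stress tensor is of type IV.

The theory of ordinary rotating shells suggests that the shape should be treated as an unknown. De la Cruz and Israel \cite{dlCI} considered slowly spinning shells of adjustable ellipticity as sources of the Kerr field. Pfister and Braun \cite{PB} found that a shell with a flat interior must be deformed at second order in the angular velocity and must rotate differentially at third order. Later matchings of this kind \cite{DG,PR} also use expansions in the spin. For static wormholes, deformed throats have been used to obtain regions of positive energy density \cite{MH}.

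In this paper we apply the idea of a free shape to the Kerr wormhole and solve the resulting problem for all spins. We prove that a perfect fluid supports the wormhole in the whole range (\ref{f}), with $b$ now the equatorial radius, and that this range cannot be enlarged. We then examine the rotation law, the equation of state and the sign of the energy density.

\section{Kerr surgery along a deformed surface}

We put $G=c=1$, use the signature $(-+++)$, and take $m>0$ and, without loss of generality, $a>0$. The Kerr metric is
\begin{equation}
 ds^2=-\frac{\Delta}{\rho^2}\,(dt-a\sin^2\theta\,d\phi)^2
 +\rho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)
 +\frac{\sin^2\theta}{\rho^2}\big[(r^2+a^2)\,d\phi-a\,dt\big]^2 ,
\end{equation}
with $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2mr+a^2$. We work in the region $r>r_+$, where $r_+=m+\sqrt{m^2-a^2}$ for $a\le m$ and, by convention, $r_+=0$ for $a>m$. The following abbreviations are used throughout:
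\begin{equation}\label{abbr}
\begin{gathered}
 y=\cos\theta,\quad s=\sin\theta,\quad w=\sqrt\Delta,\quad z=as,\quad
 \nu=\frac{r-m}{w},\quad \tau=\cot\theta,\\
 r+iay=\rho e^{i\eta},\quad p=\frac{r}{\rho^2},\quad q=\frac{ay}{\rho^2},\quad
 \alpha=2wp-\nu,\quad \gamma=\tau+2zq ,
\end{gathered}
\end{equation}
where $|\eta|<\pi/2$. Carter's orthonormal frame \cite{Carter} is $\ee_0=\bA/\rho$, $\ee_1=w\pd_r/\rho$, $\ee_2=\pd_\theta/\rho$, $\ee_3=\bB/\rho$, with
\begin{equation}
 \bA=\frac{(r^2+a^2)\pd_t+a\pd_\phi}{w},\qquad \bB=z\pd_t+\frac{\pd_\phi}{s}.
\end{equation}
Since $w\bA-z\bB=\rho^2\pd_t$, the coordinate components of these vectors obey
\begin{equation}\label{dAB}
 w\pd_r\bA=\alpha\bA-2zp\,\bB,\qquad \pd_\theta\bB=2wq\,\bA-\gamma\bB .
\end{equation}

By a \emph{throat} we mean a stationary, axisymmetric $C^2$ hypersurface $\Sigma\simeq\mathbb R\times S^2$ in $r>r_+$, generated by a simple curve in the $(r,\theta)$ plane running from $\theta=\pi$ to $\theta=0$. Such a hypersurface is timelike. We take two copies of the region outside $\Sigma$ and identify boundary points with equal coordinates. The induced metrics $h_{ij}$ agree for any shape of the curve. The resulting spacetime has two asymptotically flat ends and contains neither the horizon nor the ring singularity.

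The throat is called \emph{symmetric} if it is invariant under $\theta\to\pi-\theta$. This reflection exchanges the ends of the curve and so fixes exactly one of its points. Hence a symmetric throat meets the equatorial plane once, at a right angle. The radius at which it does so is denoted by $b$.

Let a prime denote the derivative along the curve with respect to the arc length of the flat metric $dr^2/\Delta+d\theta^2$. We define the tilt angle $\psi$ by
\begin{equation}
 r'=wS,\qquad \theta'=-C,\qquad S=\sin\psi,\quad C=\cos\psi .
\end{equation}
The unit tangent is $\ee=S\ee_1-C\ee_2$, and the outward unit normal is $\mathbf n=C\ee_1+S\ee_2$. The throats of \cite{KS} have $\psi\equiv0$.

The extrinsic curvature $K_{ij}=\nabla_in_j$ is found as follows. Its components between $\ee$ and the $(t,\phi)$ directions vanish by the symmetry $(t,\phi)\to(-t,-\phi)$. The meridional metric is $\rho^2$ times the flat one, so that
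\[
 \rho K(\ee,\ee)=\lambda-\psi',\qquad \lambda\equiv\rho\,\mathbf n(\ln\rho)=wpC-zqS .
\]
The $(t,\phi)$ block of $K^{ij}$ is $-\frac12$ times the normal derivative of the corresponding block $(\bB\otimes\bB-\bA\otimes\bA)/\rho^2$ of the inverse metric. Using (\ref{dAB}), we obtain in the basis $(\ee_0,\ee,\ee_3)$
\begin{equation}\label{K}
 \rho K^{ij}=\lambda h^{ij}+
 \begin{bmatrix}\alpha C&0&-Z/2\\ 0&-\psi'&0\\ -Z/2&0&\gamma S\end{bmatrix}.
\end{equation}
Here and below
\begin{equation}\label{TZ}
 T=\alpha C+\gamma S,\qquad Z=2(zpC+wqS).
\end{equation}
The two sides contribute equally to the junction conditions \cite{Israel}, and the surface stress-energy tensor is
\begin{equation}\label{Lanczos}
 4\pi\cS^{ij}=K^l{}_l\,h^{ij}-K^{ij}.
\end{equation}
It is conserved by virtue of the Codazzi equation.

\section{Matter on the shell}

\subsection{Perfect fluid}

We require
\begin{equation}
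 \cS^{ij}=(\cE+\cP)u^iu^j+\cP h^{ij},\qquad u^iu_i=-1 ,
\end{equation}
where $\cE$ is the energy density and $\cP$ is the isotropic pressure. By (\ref{Lanczos}), this holds exactly when the matrix in (\ref{K}) equals $\kappa h^{ij}+\mu u^iu^j$ for some $\kappa$ and $\mu$.

If $\mu=0$, then $T=Z=0$. If $\mu\ne0$, the zero entries of the matrix force $u$ to be orthogonal to $\ee$. The flow is then circular, $\kappa=-\psi'$, and we can write
\begin{equation}\label{u}
 u=\cosh\chi\,\ee_0-\sinh\chi\,\ee_3,\qquad v=\tanh\chi .
\end{equation}
The remaining entries give
\begin{gather}
 T=\mu\cosh2\chi,\qquad Z=\mu\sinh2\chi, \label{muchi}\\
 \psi'=-\gamma S+\tfrac12(T-\mu)=-\gamma S+\tfrac12\,vZ . \label{shape}
\end{gather}
Eqs.\,(\ref{muchi}) can be solved with $\mu\neq0$ if and only if $|T|>|Z|$, and then
\begin{equation}
 \mu=\eps\sqrt{T^2-Z^2},\qquad v=\frac{Z}{T+\mu},\qquad \eps=\operatorname{sign}T .
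\end{equation}
Conversely, any curve satisfying $|T|>|Z|$ and (\ref{shape}) carries a perfect fluid. With $H=\nu C+\tau S$ one has $2(\lambda-\psi')=H+\mu$, and (\ref{Lanczos}) yields
\begin{equation}\label{EP}
 \cP=\frac{H}{4\pi\rho},\qquad
 \cE=-\frac{H+\mu}{4\pi\rho}=-\frac{\lambda-\psi'}{2\pi\rho}.
\end{equation}

For $\psi\equiv0$, Eq.\,(\ref{shape}) requires $Z=0$, that is, $a=0$. This is the no-go result of \cite{KS}. In general, (\ref{shape}) is a differential equation for the throat.

\subsection{Equation for the throat}

The coefficient $\gamma$ diverges on the axis, but this singularity can be removed. Where $C>0$ we take $y$ as the independent variable, using $y'=sC$, and put $U=S/s$. Then
\begin{equation}\label{CNT}
 C=\sqrt{1-s^2U^2},\qquad T=\alpha C+(y+2aqs^2)U,\qquad Z=2sN,\qquad N\equiv apC+wqU .
\end{equation}
Since $dU/dy=(\psi'+\tau S)/s^2$, Eq.\,(\ref{shape}) becomes
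\begin{equation}\label{system}
 \frac{dr}{dy}=\frac{wU}{C},\qquad
 \frac{dU}{dy}=-2aqU+\frac{2N^2}{T+\mu},\qquad
 \mu=\eps\sqrt{T^2-4s^2N^2}.
\end{equation}
Here $s$ enters only through $s^2=1-y^2$. The right-hand sides are therefore analytic in the open set
\begin{equation}
 \cD=\{(y,r,U):\ r>r_+,\ \ s^2U^2<1,\ \ \eps T>0,\ \ T^2>4s^2N^2\},
\end{equation}
which extends across $y=\pm1$. A symmetric throat has the initial data
\begin{equation}\label{data}
 r(0)=b,\qquad U(0)=0 .
\end{equation}
The system is invariant under $(y,U)\to(-y,-U)$, so for these data $r$ is even and $U$ is odd. The main question is whether the solution reaches the poles. It could fail to do so by turning over, by running to infinity or into the horizon, or because the fluid attains the speed of light.

\section{Analysis}

\subsection{Admissible throats}

Let a throat of any shape cross the equatorial plane transversally at $r=b$. There $q=\tau=0$, and
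\begin{equation}\label{equator}
 T=\frac{b^2-3mb+2a^2}{bw}\,C,\qquad Z=\frac{2a}{b}\,C\neq0,\qquad
 T^2-Z^2=\frac{f(b)}{b\Delta}\,C^2 .
\end{equation}
If $f(b)\le0$, the $(\ee_0,\ee_3)$ block of $\cS^i{}_j$ has either complex eigenvalues or a single, null eigendirection. The matter then has no rest frame. Thus (\ref{f}) is necessary for any fluid, isotropic or not, whatever the shape of the throat.

For $a<m$ we have $f(0)<0$, $f(r_+)=r_+(r_+-m)^2>0$ and $f(3m)<0$, so the roots of $f$ satisfy $b_1<r_+<b_2<3m<b_3$. The roots $b_2$ and $b_3$ are the radii of the prograde and retrograde circular photon orbits \cite{BPT}. For $a\ge m$ we have $f\le4m(m^2-a^2)\le0$ on $(0,3m]$, and there is one root $b_3>3m$. Condition (\ref{f}) therefore defines two classes:
\begin{center}
\begin{tabular}{lll}
 small throats: & $r_+<b<b_2$\quad ($a<m$), & $\eps=-1$;\\
 large throats: & $b>b_3$\quad (any $a$), & $\eps=+1$.
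\end{tabular}
\end{center}
The signs follow from (\ref{equator}) with $C=1$: the quantity $T$ has no zero in either interval, tends to $-\infty$ as $b\to r_+$, and is positive for $b>3m$.

The necessary condition is also sufficient, and this is our main result.

\begin{quote}\itshape
Let $m>0$, $a>0$ and $b>r_+$. A symmetric throat of equatorial radius $b$ carrying a perfect fluid exists if and only if $b(b-3m)^2>4ma^2$. It is unique and has the form $r=R(\cos\theta)$. The throat, the functions $\cE$ and $\cP$, and the unit timelike field $u$ are analytic everywhere, including the poles.
\end{quote}

Indeed, if $f(b)>0$, the data (\ref{data}) lie in $\cD$. We prove in Appendix B that the solution of (\ref{system}) then exists and stays in $\cD$ on the closed interval $-1\le y\le1$. So $R(y)$, $\mu$, $H=\nu C+yU$, $v/s=2N/(T+\mu)$ and $v^2<1$ are analytic functions of $y$, which is itself an analytic function on the sphere. The velocity
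\begin{equation}\label{uexplicit}
 u=\frac{1}{\rho\sqrt{1-v^2}}\Big[\bA-\frac vs\,(as^2\pd_t+\pd_\phi)\Big]
\end{equation}
is then analytic as well. This proves existence.

Any other symmetric perfect-fluid throat with the same $b$ starts from the data (\ref{data}) and obeys (\ref{system}) for as long as it stays in $\cD$. During this time it coincides with our solution. Since our solution never reaches the boundary of $\cD$, the two coincide up to the poles. This proves uniqueness.

Appendix B also shows that $\psi$ and $\chi$ both have the sign $\eps$ for $0<y<1$. In particular, $R$ increases from the equator to the poles on large throats and decreases on small ones. Uniqueness does depend on the symmetry: because $\cD$ is open, all sufficiently small values $U(0)\ne0$ give closed perfect-fluid throats too.

For $a=0$ and $b\neq3m$ the solution is $R\equiv b$, and (\ref{EP}) gives Visser's values \cite{Visser}, $\cE=-w/(2\pi b^2)$ and $\cP=(b-m)/(4\pi bw)$. The system is analytic in $a^2$, and at fixed $b\ne3m$ the first corrections are
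\begin{equation}
 R=b+\frac{a^2(b-2m)}{2b(b-3m)}\cos^2\theta+O(a^4),\qquad
 \Omega\equiv\frac{u^\phi}{u^t}=-\frac{ma}{b^2(b-3m)}+O(a^3).
\end{equation}

\subsection{Rotation law}

The angular velocity satisfies the exact equation (see Appendix A)
\begin{equation}\label{dOmega}
 \Omega'=\frac{3m\,\Xi}{2\rho\mu ws\,(u^t)^2},\qquad
 \Xi=\sinh2\chi\sin2\psi\cos3\eta+(\cosh2\chi\cos2\psi-1)\sin3\eta .
\end{equation}
Suppose that $\Omega$ is constant near a transversal crossing of the equator, so that $\Xi\equiv0$ there. At the crossing $\eta=0$ and $\chi\ne0$, hence $\sin2\psi=0$. The crossing is thus orthogonal, and the throat locally coincides with a symmetric solution. But on that solution $\chi\psi>0$ and $\cosh2\chi\cos2\psi>1$ for small $y>0$, which gives $\Xi>0$. We obtain a no-go statement that holds for deformed throats:

\begin{quote}\itshape
For $a\ne0$, no throat transversal to the equatorial plane, symmetric or not, is supported by a rigidly rotating perfect fluid.
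\end{quote}

\subsection{Energy density and pressure}

From now on we consider the symmetric solutions and, by symmetry, take $y\ge0$. On large throats $H>0$ and $\mu>0$, so that $\cE<-\cP<0$. On small throats $\nu>1$, and the bounds (\ref{smallbounds}) give $H=\nu C+yU>\sqrt3/2-\pi/4>0$. As $\mu<0$, these throats have $\cP>0$ and $\cE+\cP>0$. On their equator $|\mu|<|\alpha|<\nu=H$, so $\cE<0$ there. Thus the pressure is always positive, and exotic matter is always present.

The density varies along a meridian according to (see Appendix A)
\begin{equation}\label{dE}
 \cE'=-\frac{3m\,\Theta}{4\pi\rho^2},\qquad
 \Theta=\cosh2\chi\sin2\psi\cos3\eta+\sinh2\chi\cos2\psi\sin3\eta .
\end{equation}
Equivalently,
\[
 \frac{d\cE}{d(y^2)}=-\frac{3m}{4\pi\rho^2C}
 \Big[\frac{U}{y}\,C\cosh2\chi\cos3\eta+\frac N\mu\cos2\psi\,\frac{\sin3\eta}{y}\Big].
\]
Assume that $R\ge\sqrt3\,a$ everywhere. Then $\eta\le\pi/6$, and $|\psi|\le\pi/6$ by (\ref{largebounds}) and (\ref{smallbounds}). On $0\le y\le1$ the second term in the bracket has strictly the sign $\eps$, because $N>0$, and the first term has this sign or vanishes. So $y^2$ is an analytic function of $\cE$, and hence so is the even function $\cP$. We conclude:

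\begin{quote}\itshape
If $R\ge\sqrt3\,a$, the fluid obeys an analytic barotropic equation of state $\cP=\cP(\cE)$. This includes all small throats with $a\le\sqrt3\,m/2$ and all large throats with $b\ge\sqrt3\,a$, in particular all large throats with $a\le\sqrt3\,m$.
\end{quote}

Finally, let $a<m$ and $b\to r_+$. Put $k=\sqrt{m^2-a^2}$ and $w_b=\sqrt{\Delta(b)}$, and rescale $w=w_b\hat w$, $U=w_b\hat U$, so that $r=m+(k^2+w_b^2\hat w^2)^{1/2}$. The system (\ref{system}) becomes
\[
 \frac{d\hat w}{dy}=\frac{(r-m)\hat U}{C},\qquad
 \frac{d\hat U}{dy}=-2aq\hat U+\frac{2N^2\hat w}{wT+w\mu},\qquad
 \hat w(0)=1,\quad \hat U(0)=0 .
\]
It is analytic in $w_b^2$ near $w_b=0$, where $r=r_+$, $C=1$, $N=ap$ and $wT=w\mu=-k$. At fixed $r$ one has $d\eta/dy=ap$ and $dp/dy=-2aqp$, which allows the limiting linear system to be solved explicitly. Uniformly on $[0,1]$,
\[
 \hat w=\cos\eta+O(w_b^2),\qquad \hat U=-\frac{ap}{k}\sin\eta+O(w_b^2).
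\]
We substitute this into $\lambda-\psi'=wpC+(y+aqs^2)U-2s^2N^2/(T+\mu)$ and find
\[
 \lambda-\psi'=\frac{w_b}{k}\cos\eta\,\big[kp-\sin^2\eta+z^2(p^2-q^2)\big]+O(w_b^3).
\]
On the horizon $k=r-m$ and $z^2=2mr-\rho^2$, so the bracket equals $(m/\rho)\cos3\eta$. Eq.\,(\ref{EP}) now gives
\begin{equation}\label{Smarr}
 \cE=-\frac{r_+w_b}{4\pi k}\,\mathcal K_++O(w_b^3),\qquad
 \mathcal K_+=\frac{(r_+^2+a^2)(r_+^2-3a^2\cos^2\theta)}{(r_+^2+a^2\cos^2\theta)^3}.
\end{equation}
The function $\mathcal K_+$ is the Gaussian curvature of the Kerr horizon. As Smarr observed \cite{Smarr}, it is negative near the poles when $a>\sqrt3\,m/2$. Therefore:

\begin{quote}\itshape
Let $\sqrt3\,m/2<a<m$ and $r_+/(\sqrt3\,a)<y_1<1$. For all $b$ sufficiently close to $r_+$, the caps $|\cos\theta|\ge y_1$ have $\cE>0$ and $\cP>0$. The null, weak and strong energy conditions hold on these caps.
\end{quote}

\section{Conclusion}

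We have shown that a thin-shell wormhole joining two Kerr spacetimes does not need anisotropic stresses. The anisotropy found in \cite{KS} comes from the choice $r=\mathrm{const}$. For every spin and every equatorial radius at which the shell can have a rest frame, exactly one symmetric throat carries a perfect fluid. For $a<m$ the solutions form two classes, separated by the interval between the circular photon orbits. For $a\ge m$ only the large throats remain.

What rotation does exclude is rigid motion of the fluid. Rapid rotation also has an effect not seen in \cite{KS}, where the energy density was negative: near the horizon the density follows the horizon curvature, and the exotic matter is confined to an equatorial belt.

The equation of state is an outcome of our construction and cannot be prescribed. We have proved it to be single-valued only for $R\ge\sqrt3\,a$. We have not classified the throats without equatorial symmetry, and we make no claim about stability.

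\appendix
\numberwithin{equation}{section}

\section*{Appendix A. Derivatives along the throat}
\setcounter{section}{1}\setcounter{equation}{0}

Write $\pd_x=w\pd_r$, so that the prime acts on functions of $(r,\theta)$ as $S\pd_x-C\pd_\theta$. The definitions (\ref{abbr}) give
\begin{equation}\label{rules}
\begin{gathered}
 \pd_xw=\nu w,\qquad \pd_x\nu=1-\nu^2,\qquad \pd_x(p+iq)=-w(p+iq)^2,\\
 \pd_\theta z=\tau z,\qquad \pd_\theta\tau=-1-\tau^2,\qquad \pd_\theta(p+iq)=-iz(p+iq)^2,\\
 (\ln\rho)'=wpS+zqC,\qquad \eta'=zpC-wqS .
\end{gathered}
\end{equation}
From $\nu w=r-m$, $\tau z=ay$ and $w^2-z^2=\rho^2-2mr$ we also get
\begin{align}
 zp\gamma-wq\alpha&=(m/\rho)\sin3\eta, \label{I1}\\
 \nu wp-\tau zq-(w^2-z^2)(p^2-q^2)&=(m/\rho)\cos3\eta, \label{I2}\\
 2\nu wp+2\tau zq-(w^2-z^2)(p^2+q^2)&=1. \label{I3}
\end{align}

\paragraph{The basic identity.}
Let
\[
 F_\pm=T\pm Z=X_\pm C+Y_\pm S,\qquad X_\pm=\alpha\pm2zp,\qquad Y_\pm=\gamma\pm2wq .
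\]
Along any solution of (\ref{shape}),
\begin{equation}\label{key}
 F_\pm'=-\tfrac12\mu G_\pm+L_\pm F_\pm+\frac{3m}{\rho}\sin(2\psi\mp3\eta),
\end{equation}
where
\[
\begin{gathered}
 G_\pm=G_0\pm G_1,\qquad G_0=\gamma C-\alpha S,\qquad G_1=2(wqC-zpS),\\
 L_\pm=\tfrac12(\gamma C+\alpha S)\mp2(wqC+zpS).
\end{gathered}
\]
The substitution $a\to-a$ exchanges the two signs, so it suffices to prove the upper one, and we drop the subscript. By (\ref{rules}) and (\ref{I2}),
\[
 \pd_xY=-2wqX,\qquad \pd_\theta X=2zpY,\qquad
 \pd_xX-\pd_\theta Y=\nu^2+\tau^2+\frac{2m}{\rho}\cos3\eta,
\]
\[
 X^2+Y^2-4zpX-4wqY=\nu^2+\tau^2-\frac{4m}{\rho}\cos3\eta .
\]
We insert these relations, together with $G=YC-XS$ and $2\psi'=(X-2zp)C-(Y-2wq)S-\mu$, into
\[
 F'=SC(\pd_xX-\pd_\theta Y)-C^2\pd_\theta X+S^2\pd_xY+G\psi' .
\]
The result is
\[
\begin{split}
 F'+\tfrac12\mu G={}&\big(\tfrac12XY-3zpY\big)C^2+\big(\tfrac12XY-3wqX\big)S^2\\
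 &+\Big[\tfrac12(X^2+Y^2)-3zpX-3wqY+\frac{6m}{\rho}\cos3\eta\Big]SC .
\end{split}
\]
Subtracting $LF$, where $L=(\frac12Y-3wq)C+(\frac12X-3zp)S$, leaves
\[
 \frac{3m}{\rho}\cos3\eta\sin2\psi-3(zpY-wqX)\cos2\psi .
\]
Since $zpY-wqX=zp\gamma-wq\alpha$, Eq.\,(\ref{I1}) completes the proof of (\ref{key}).

Now put $F_\pm=\mu e^{\pm2\chi}$ in (\ref{key}). By (\ref{I1}), $G_0Z-G_1T=(2m/\rho)\sin3\eta$, and we obtain
\begin{align}
 \mu'&=-\tfrac12(G_0T-G_1Z)+\tfrac12\mu(\gamma C+\alpha S)+\frac{3m}{\rho}\,\Theta, \label{dmu}\\
 \chi'&=-(wqC+zpS)-\frac{m}{\rho\mu}\sin3\eta-\frac{3m}{2\rho\mu}\,\Xi . \label{dchi}
\end{align}

\paragraph{Angular velocity.}
Let $\bW=\bA-v\bB$, so that $u=\bW\cosh\chi/\rho$. From (\ref{dAB}) and $A^tB^\phi-A^\phi B^t=\rho^2/(ws)$ we find
\[
 (W^t)^2\,\Omega'=W^t(W^\phi)'-W^\phi(W^t)'
 =\frac{\rho^2}{ws}\big[-v'-vG_0-2zpS+2v^2wqC\big].
\]
Multiplication by $ws\cosh^2\chi/\rho^2$ gives
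\[
 ws\,(u^t)^2\,\Omega'=-\chi'-(wqC+zpS)-\frac{G_0Z-G_1T}{2\mu}.
\]
Together with (\ref{dchi}), this is Eq.\,(\ref{dOmega}).

\paragraph{Energy density.}
Let $I=\tau C-\nu S$. Then
\[
 H'=(2-\nu^2+\tau^2)SC+I\psi',\qquad \psi'=\lambda-\tfrac12(H+\mu),\qquad
 \gamma C+\alpha S=I+2(\ln\rho)' .
\]
When these are combined with (\ref{dmu}), the terms proportional to $\mu$ cancel:
\[
 \rho\Big(\frac{H+\mu}{\rho}\Big)'-\frac{3m}{\rho}\,\Theta
 =(2-\nu^2+\tau^2)SC+I\big(\lambda-\tfrac12H\big)-H(\ln\rho)'-\tfrac12(G_0T-G_1Z).
\]
The right-hand side is a quadratic form in $C$ and $S$. Its $C^2$ and $S^2$ coefficients vanish because $\alpha\gamma-4wzpq=2wp\tau-2zq\nu-\nu\tau$. Its $SC$ coefficient is
\[
 2\big[1-2\nu wp-2\tau zq+(w^2-z^2)(p^2+q^2)\big],
\]
which vanishes by (\ref{I3}). This proves Eq.\,(\ref{dE}).

\section*{Appendix B. The solution reaches the poles}
\setcounter{section}{2}\setcounter{equation}{0}

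Let $f(b)>0$, and let $[0,y_*)$ be the maximal forward interval on which the solution of (\ref{system}), (\ref{data}) exists in $\cD$. We assume $y_*\le1$ and derive a contradiction.

The source term in the equation for $U$ is $2N^2/(T+\mu)=vN/s$. It has the sign $\eps$ wherever $N\ne0$, and $N(0)=a/b$. Hence $\eps U>0$ for $0<y<y_*$. Our first aim is to show that on $[0,y_*)$
\begin{equation}\label{apriori}
\begin{gathered}
 \text{$r$ stays in a compact subset of $(r_+,\infty)$, \ $U$ is bounded,}\\
 \text{$C$ and $N$ have positive lower bounds.}
\end{gathered}
\end{equation}

\paragraph{Large throats.}
Here $U\ge0$, $r\ge b>3m$, $N\ge apC>0$ and $0<v<1$. Also $w>z$, because $w^2-z^2=\rho^2-2mr>0$. The same relation gives
\begin{equation}\label{XY}
 (w+z)X_-=(w-z)\nu-2m\cos2\eta,\qquad (w+z)Y_-=(w-z)\tau+2m\sin2\eta .
\end{equation}
In particular $Y_->0$ for $y>0$. By (\ref{shape}) and (\ref{rules}),
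\[
 (\psi-\eta)'<-\gamma S+\tfrac12Z-\eta'=-Y_-S<0 .
\]
Therefore
\begin{equation}\label{largebounds}
 0\le\psi\le\eta\le\arctan(a/b),
\end{equation}
and $C$ is bounded away from zero. Next, $dU/dy\le(a/b+wqU)/s$, where $wq\le a\sqrt{a^2+b^2}/b^2$. As $1/s$ is integrable on $[0,1]$, Gronwall's inequality bounds $U$. Then $dr/dy\le\mathrm{const}\cdot r$ bounds $r$, and (\ref{apriori}) follows.

\paragraph{Small throats.}
Here $a<m<r\le b<3m$, so that $0\le\eta<\pi/4$ and $w<r-m<2r/3$. It follows that
\begin{equation}\label{elementary}
 wq=\frac wr\sin\eta\cos\eta\le\frac13,\qquad ap\le\frac1{1+y^2}.
\end{equation}
The second inequality is equivalent to $(r-a)(r-ay^2)\ge0$.

Put $J=-U/(ap)\ge0$ and $\delta=\arcsin y$. Since $\pd_rp<0$ and $r$ decreases, we have $d\ln p/dy\ge-2aq$. As long as $N=ap\,(C-wqJ)$ is positive, Eq.\,(\ref{system}) therefore gives
\begin{equation}\label{dJ}
 \frac{dJ}{dy}\le\frac{|v|N}{s\,ap}\le\frac{|v|}{s}.
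\end{equation}
Thus $J\le\delta$. Using $s\delta\le y$ and (\ref{elementary}), we find
\begin{equation}\label{smallbounds}
 |U|\le\frac{\delta}{1+y^2},\qquad |S|\le\frac{y}{1+y^2}\le\frac12,\qquad
 C\ge\frac{\sqrt3}{2},\qquad N\ge\Big(\frac{\sqrt3}{2}-\frac\pi6\Big)ap .
\end{equation}
The last bound prevents $N$ from reaching zero, so (\ref{dJ}) and (\ref{smallbounds}) hold on all of $[0,y_*)$.

It remains to keep the throat away from the horizon. Eq.\,(\ref{muchi}) implies $|vT|\le Z\le2zpC$, while $|T|\ge(\nu-2wp)C$ by (\ref{TZ}). Hence
\[
 \nu|v|\le2p(w+z)\le\frac{2(w+a)}{r}\le2 .
\]
The function $\xi=1/\nu\in(0,1)$ vanishes at the horizon and satisfies $d\xi/dy=(1-\xi^2)U/C\le0$. If $\xi_0$ is its initial value, then $|v|\le2\xi_0$, and (\ref{dJ}) gives $J\le2\xi_0\delta$. Since $1/(1+y^2)\le1-y^2/2$ on $[0,1]$,
\[
 \xi_0-\xi\le\frac{4\xi_0}{\sqrt3}\int_0^1\Big(1-\frac{y^2}{2}\Big)\arcsin y\,dy
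 =\frac{4\xi_0}{\sqrt3}\Big(\frac{5\pi}{12}-\frac89\Big)<0.98\,\xi_0 .
\]
So $\xi>0.02\,\xi_0$, and (\ref{apriori}) holds in this case too.

\paragraph{The end point.}
By (\ref{apriori}) and $|v|<1$, the derivatives of $r$ and $U$ are bounded by $\mathrm{const}/s$. Both functions therefore have limits as $y\to y_*$. By maximality the limit point is not in $\cD$. In view of (\ref{apriori}), this is possible only if the positive function
\[
 \Phi\equiv\eps T-Z=\eps F_{-\eps}
\]
tends to zero.

Suppose first that $y_*<1$. Then $G_\pm$ and $L_\pm$ stay bounded and $\mu\to0$, so (\ref{key}) gives
\begin{equation}\label{limit}
 \Phi'\to\frac{3m}{\rho}\sin(2|\psi|+3\eta).
\end{equation}
We have $\eta>0$ at the limit point, and we claim that $2|\psi|+3\eta<\pi$ there.

For a large throat, Eqs.\,(\ref{XY}) give
\[
 (w+z)F_-=(w-z)H-2m\cos(\psi+2\eta).
\]
Since $F_-=0$ and $H>0$ at the limit point, $\cos(\psi+2\eta)>0$. By (\ref{largebounds}), $0<\psi+2\eta<3\pi/2$. Hence $\psi+2\eta<\pi/2$, which implies the claim.

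For a small throat we use $J\le\delta$, $ap\le\cos^2\eta$ and $s\delta\le(\pi/2-\delta)\delta\le\pi^2/16$. They give
\[
 \sin|\psi|\le\frac{\pi^2}{16}\cos^2\eta<\frac34\cos^2\eta\le\cos\frac{3\eta}{2}.
\]
The last step holds for $0\le\eta\le\pi/4$ because
\[
 \frac{\cos(3\eta/2)}{\cos^2\eta}=\cos\frac\eta2\,\big[1-(\sec\eta-1)^2\big]
 \ge(2\sqrt2-2)\cos\frac\pi8>\frac34 .
\]
Thus $|\psi|<\pi/2-3\eta/2$, and the claim holds again.

The limit (\ref{limit}) is therefore positive, and $\Phi$ increases near $y_*$. A positive increasing function cannot tend to zero, so $y_*<1$ is impossible.

Suppose finally that $y_*=1$. Then $Z\to0$, and hence $T\to0$. By (\ref{CNT}), $T$ is a smooth function of $(y,r,U)$ near the limit point, and $\pd T/\pd U=1$ at that point. The only term in (\ref{system}) that may be unbounded is $2N^2/(T+\mu)$, and it has the sign $\eps$. Consequently $d(\eps T)/dy\ge-c_1$ near $y=1$ for some constant $c_1$. Integrating from $y$ to $1$ gives $\eps T\le c_1(1-y)$. On the other hand, in $\cD$ we have $\eps T>2sN\ge c_2\sqrt{1-y}$ with $c_2>0$. These inequalities are incompatible as $y\to1$.

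Hence $y_*>1$. By reflection, the solution exists and lies in $\cD$ for $-1\le y\le1$. The estimates above apply on $[0,1)$ and extend to $y=1$ by continuity. In particular $N>0$, so that $\psi$ and $\chi$ both have the sign $\eps$ for $0<y<1$.

\end{document}
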